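\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}

\title[Existential closure by counting dimensions]{Globally valued function fields: existential closure by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note gives a short proof of the theorem of Ben Yaacov and Hrushovski \cite[Theorem 2.1]{bh} that {\em $k(x)^{alg}$ is existentially closed as a globally valued field} (GVF). The field $k$ is arbitrary, of any characteristic, the height of $x$ is any positive real number, and parameters from $k(x)^{alg}$ are allowed.

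The problem is to approximate an abstract height $h$ on a function field by degrees on an irreducible curve. We regard $h$ as a function of finite-dimensional subspaces of the field, and choose a subspace $A$ whose projective degree is nearly as large as its height permits. Multiplying or dividing a power of $A$ by a power of another subspace $V$ cannot do much better. This forces the degree of $V$, on a curve cut out by general elements of $A$, to be nearly proportional to $h(V)$.

The proof in \cite{bh} describes quantifier-free types by numerical classes of curves on all blowups, and then proves a strong form of the duality theorem of \cite{bdpp}. It passes through Okounkov bodies, Fujita approximation, positive intersection products and the differentiability of volume \cite{bfj}, and it uses the N\'eron--Severi theorem, the Picard variety and alterations. See \cite[\S 1.2]{sz} for a summary and \cite{cl} for a survey; we know of no other proof. None of these results is used here. The geometry we quote consists of Hilbert polynomials, Serre's theorem on sections of $\Oo(m)$, and Bertini's theorem.

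Several of the ideas are borrowed. The plan of maximizing $\vol^{1/n}$ divided by a linear form, and then cutting by hyperplanes, is that of \cite[\S 5, \S 10]{bh}; the same ratio is studied in \cite{xiao} and \cite{lx}. Perturbing a nearly optimal ample class by means of Siu's inequality is the mechanism of \cite{bdpp} and \cite{bfj}. Working with products of subspaces follows \cite{kk}, and our axioms for heights are a variant of those in \cite{bdhs}. The saving has two sources. We optimize over all projective models at once and accept an approximate maximum, so that no volume function has to be constructed or differentiated. And Fujita approximation is replaced by an explicit inequality with a proof of a few lines, Lemma~\ref{cube}.

GVF's are recalled in \S\ref{gvf-s}, and the theorem is stated in \S\ref{classical-s}. The quoted geometry is in \S\ref{divisors-s}.

\S\ref{convexity-s} and \S\ref{fujita-s} each contain one dimension count.

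The optimization is carried out in \S\ref{curves-s}, and the theorem is deduced in \S\ref{xc-s}.

\medskip
\par{\bf Notation for spaces.} A {\em space} in a field $F \supseteq k$ is a nonzero finite-dimensional $k$-subspace of $F$. The product $VW$ is the span of all $fg$ with $f\in V$, $g \in W$. Powers $V^m$ refer to this product, with $V^0=k$. We write
\[ (W:V)=\{g\in F: gV\subseteq W\}; \]
this is a space or zero. Varieties and curves are reduced and irreducible.

\section{Globally valued fields}\label{gvf-s}

As in \cite{bh}, GVF's are purely non-archimedean. A {\em tropical polynomial} is a term built from variables using $+$, $\min$ and multiplication by rationals. A GVF is a field $L$ equipped, for each tropical polynomial $t$ in $l$ variables, with a function $R_t:(L^\times)^l\to\Rr$, written
\[ R_t(b)=\int t(v(b_1),\ldots,v(b_l))\,dv. \]
Renaming variables or adding unused ones does not change the value, and:
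\begin{itemize}
\item $R_t$ is $\Qq$-linear in $t$;
\item $R_t(b)\geq 0$ if $b$ satisfies polynomial equations and inequations over $\Zz$ that imply $t(v(b))\geq 0$ in every valued field;
\item $\int v(b)\,dv=0$ for $b\in L^\times$ (the product formula).
\end{itemize}
Integration against a measure on valuations obeying the product formula clearly has these properties. Thus what follows also applies if GVF's are defined by measures.

Put $\hgt(b)=\int\max(v(b),0)\,dv$. A subfield $k$ is {\em constant} if $\hgt$ vanishes on $k^\times$. In that case $\int|v(u)|\,dv=\hgt(u)+\hgt(u^{-1})=0$ for $u\in k^\times$.

\begin{defn}
A {\em height} on a field $F\supseteq k$ is a real-valued function $h$ on the spaces in $F$ such that
\[ h(VW)=h(V)+h(W),\qquad h(V)\leq h(W)\ \text{ if } V\subseteq W, \]
and $h(V)=0$ when $\dim V=1$. In particular $h\geq 0$.
\end{defn}

\begin{lem}\label{heights}
Let $L$ be a GVF with constant subfield $k$.
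\begin{enumerate}
\item For a space $V$ spanned by $f_1,\ldots,f_d\in L^\times$, let
\[ h_L(V)=-\int\min_i v(f_i)\,dv. \]
Then $h_L$ is a well-defined height, and $h_L(k+kb)=\hgt(b)$.
\item For each tropical polynomial $t$ in $l$ variables there are an integer $q\geq1$ and finite sets $E,E'\subset\Zz^l$ containing $0$, depending only on $t$, such that for all $b\in(L^\times)^l$,
\[ qR_t(b)=h_L\Bigl(\sum_{e\in E'}kb^e\Bigr)-h_L\Bigl(\sum_{e\in E}kb^e\Bigr). \]
\end{enumerate}
\end{lem}

\begin{proof}
(1) If finitely many $g_j\in L^\times$ are $k$-linear combinations of the $f_i$, then for any valuation
\[ \min_j v(g_j)\geq\min_i v(f_i)-\sum_u|v(u)|, \]
where $u$ runs over the nonzero coefficients used. Integrating shows that $h_L$ is independent of the spanning set and monotone. Additivity follows from $\min_{i,j} v(f_ig_j)=\min_i v(f_i)+\min_j v(g_j)$. The remaining assertions follow from the product formula.

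(2) Consider the functions $(p-p')/q$, where $q\geq 1$ is an integer and $p,p'$ are minima of finitely many linear forms with integer coefficients. They are closed under sums and rational multiples. They are also closed under $\min$, since
\[ \min(p_1-p_1',\,p_2-p_2')=\min(p_1+p_2',\,p_2+p_1')-(p_1'+p_2'). \]
So $t$ has this form. Let $E,E'$ be the sets of coefficient vectors occurring in $p,p'$, and integrate. By the product formula we may translate each of $E,E'$ so that it contains $0$.
\end{proof}

\section{The classical structure}\label{classical-s}

Since $k(x)^{alg}=k^{alg}(x)^{alg}$, nothing is lost by taking $k$ algebraically closed, and we do so from now on.

A smooth projective curve $C$ over $k$ makes $k(C)$ a GVF, by giving mass $1$ to each valuation $\ord_P$. The corresponding height is
\[ h_C(V)=-\sum_{P\in C(k)}\min_{f\in V}\ord_P f. \]
Thus $h_C(k+kf)$ is $[k(C):k(f)]$ if $f\notin k$, and $0$ if $f\in k$.

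For $r>0$, the GVF $K=k(x)^{alg}[r]$ is defined as follows. On each finite extension $k(C)\subset K$ of $k(x)$, give each $\ord_P$ mass $r/[k(C):k(x)]$. These structures are compatible, $k$ is constant, and $\hgt(x)=r$. For a space $V\subset k(C)$ we have
\begin{equation}\label{hK}
h_K(V)=r\,\frac{h_C(V)}{h_C(k+kx)}.
\end{equation}

\begin{thm}[Ben Yaacov--Hrushovski]\label{ec}
For every $r>0$, the GVF $K=k(x)^{alg}[r]$ is existentially closed.

Explicitly, let $L$ be a GVF extending $K$, and let $a\in L^d$. Let $g_1,\ldots,g_p$ and $f=(f_1,\ldots,f_l)$ be polynomials over $K$ with all $g_i(a)=0$ and all $f_i(a)\neq0$. Let $T$ be a finite set of tropical polynomials in $l$ variables, and $\eta>0$. Then there is $a'\in K^d$ with all $g_i(a')=0$, all $f_i(a')\neq0$, and
\[ |R_t(f(a'))-R_t(f(a))|<\eta\qquad(t\in T). \]
\end{thm}

The coordinate functions may be included among the $f_i$ and $g_i$, so the heights of the coordinates are approximated too. Taking an ultrafilter on the directed set of all such finite conditions gives the equivalent statement that $L$ embeds over $K$ into an ultrapower of $K$.

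\section{Divisors}\label{divisors-s}

\subsection{Standard facts}\label{facts}
For a closed subscheme $Y\subseteq\Pp^N$, let $P_Y(m)$ be the dimension of the space of forms of degree $m$, modulo those vanishing on the scheme $Y$. We set $\deg\emptyset=0$.
\begin{enumerate}
\item[(a)] (Hilbert.) If $\dim Y=d$, then $P_Y(m)=\deg Y\cdot m^d/d!+o(m^d)$. See \cite[I.7.5]{hartshorne}.
\item[(b)] (Serre.) For large $m$, every global section of $\Oo_Y(m)$ is the restriction of a form of degree $m$. This is \cite[III.5.2]{hartshorne}, applied to the ideal sheaf of $Y$.
\item[(c)] (Bertini.) Let $X\subseteq\Pp^N$ be a projective variety of dimension $n\geq1$, and $X^o$ a nonempty open subset. Then $n-1$ general hyperplanes cut $X$ in a reduced, irreducible curve $C_0$ that meets $X^o$. See \cite[6.3, 6.11]{jouanolou}, valid in all characteristics.
\end{enumerate}
In (c), if $B$ is an effective Cartier divisor on $X$, then the degree of $\Oo_X(B)$ on $C_0$ equals $\deg B$: both are the intersection number of $B$ with $n-1$ hyperplanes.

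\subsection{The model defined by a space}
Until the end of \S\ref{curves-s}, $S$ is a finitely generated $k$-algebra which is a domain of dimension $n\geq1$, and $F$ is its field of fractions.

Call a space $A\subset F$ {\em birational} if the ratios of its nonzero elements generate $F$ over $k$. Then $AW$ is birational for any space $W$. A basis $f_0,\ldots,f_N$ of a birational space $A$ gives a projective variety $X=X_A\subseteq\Pp^N$, with generic point $(f_0:\cdots:f_N)$. It need not be normal. Its function field is $F$, its homogeneous coordinate ring is $\bigoplus_m A^m$, and we identify $\Oo_X(m)$ with the subsheaf $A^m\Oo_X$ of the constant sheaf $F$. By (a),
\begin{equation}\label{degree}
\deg X_A=\lim_{m\to\infty}\frac{n!\,\dim A^m}{m^n}.
\end{equation}

\subsection{The divisor of a factor}\label{factor}
Call a space $V$ a {\em factor} of $A$ if $1\in V$ and $A=VW$ for some space $W$. In this case $X=X_A$ is covered by the affine charts $\Spec k[A/fg]$, with $f\in V$ and $g\in W$ nonzero. On such a chart all elements of $V/f=Vg/fg$ are regular, $1/f$ among them; so $V\Oo_X=f\Oo_X$ there. Hence the functions $1/f$ are local equations of an effective Cartier divisor $B$ on $X$, with
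\[ \Oo_X(B)=V\Oo_X. \]
We call $B$ the {\em divisor of $V$}. It is empty or of dimension $n-1$.

\section{Convexity of section growth}\label{convexity-s}

The next lemma rests on the convexity of $\dim H^0(X,\Oo_X(m)(iB))$ as a function of $i\in\Zz$, a form of the base-point-free pencil trick. Its second inequality is the count underlying Siu's inequality, cf.\ \cite[2.2.15]{lazarsfeld}.

\begin{lem}\label{convex}
Let $A$ be a birational space, $V$ a factor of $A$, and $B$ the divisor of $V$ on $X=X_A$. Then for all large $m$ and all $j\geq0$,
\begin{align*}
\dim A^mV^j&\geq\dim A^m+jP_B(m),\\
\dim\,(A^m:V^j)&\geq\dim A^m-jP_B(m).
\end{align*}
\end{lem}

\begin{proof}
For $i\in\Zz$ let $\lL_i=A^m\Oo_X(iB)$ and $\Gamma_i=H^0(X,\lL_i)\subset F$. Then $\Gamma_i\subseteq V\Gamma_i\subseteq\Gamma_{i+1}$. Take $m$ large enough for \ref{facts}(b) to apply to $X$. Then $\Gamma_0=A^m$. Since $\Gamma_{-1}$ consists of the elements of $\Gamma_0$ vanishing on $B$, we have $\dim\Gamma_0/\Gamma_{-1}=P_B(m)$.

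The scheme $B$ has finitely many associated points. At each of them, the elements of $V$ that fail to generate $\Oo_X(B)$ form a proper subspace. As $k$ is infinite, some $f\in V$ generates $\Oo_X(B)$ at all of them. Multiplication by $f$ is then injective from $\lL_i|_B=\lL_i/\lL_{i-1}$ to $\lL_{i+1}|_B$. Hence it induces injections
\[ \Gamma_i/\Gamma_{i-1}\hookrightarrow\Gamma_{i+1}/\Gamma_i\qquad(i\in\Zz). \]

For $i\geq1$, the space $A^mV^i\subseteq\Gamma_i$ contains $f^i\Gamma_0$, so its image in $\Gamma_i/\Gamma_{i-1}$ has dimension at least $P_B(m)$. Its subspace $A^mV^{i-1}$ has image zero. Summing over $1\leq i\leq j$ gives the first inequality.

For $i\leq0$ we have $\dim\Gamma_i/\Gamma_{i-1}\leq P_B(m)$. Thus $\dim\Gamma_{-j}\geq\dim A^m-jP_B(m)$. Since $\Gamma_{-j}V^j\subseteq\Gamma_0=A^m$, the second inequality follows.
\end{proof}

\section{A substitute for Fujita approximation}\label{fujita-s}

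Fujita's theorem \cite{fujita} converts a large supply of sections into an ample divisor of large degree on another model. The following lemma does this for a single space. Counting dimensions by leading exponents is Okounkov's method \cite{okounkov}; in \cite{lm} and \cite{kk} it is combined with a theorem of Khovanskii on semigroups to prove Fujita's theorem. We avoid the semigroup theorem by adding the cube $\{0,1\}^n$ to the set of exponents, a device familiar for sumsets, cf.\ \cite{gt}. We have not seen the resulting inequality in the literature.

\begin{lem}\label{cube}
There is a space $Z\subset S$, containing $1$, such that for every birational space $U\supseteq Z$ and every space $W\subset S$,
\[ n!\,\dim W\leq\deg X_{UW}. \]
\end{lem}

\begin{proof}
Choose a smooth closed point of $\Spec S$, with local parameters $z_1,\ldots,z_n\in S$. Let $Z=(k+kz_1)\cdots(k+kz_n)$. Taylor expansion embeds $S$ into $k[[z_1,\ldots,z_n]]$. For nonzero $w\in S$, let $\nu(w)\in\Nn^n$ be the lexicographically least exponent occurring in $w$. Then $\nu(ww')=\nu(w)+\nu(w')$, and elements with distinct values of $\nu$ are linearly independent.

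By Gaussian elimination, $W$ has a basis $w_1,\ldots,w_d$ with the $\nu(w_i)$ distinct. For $m\geq1$, the $dm^n$ elements
\[ w_i^m z^e,\qquad 1\leq i\leq d,\quad e\in\{0,\ldots,m-1\}^n, \]
lie in $W^mZ^m\subseteq(UW)^m$. Their values $m\nu(w_i)+e$ are distinct, by division with remainder. So $\dim(UW)^m\geq dm^n$, and \eqref{degree} applies.
\end{proof}

\section{Approximation of heights by curves}\label{curves-s}

\begin{thm}\label{curves}
Let $h$ be a height on $F$, let $V_0,\ldots,V_s\subset S$ be spaces containing $1$, and let $\e>0$. Then there are a smooth projective curve $C$, a $k$-algebra homomorphism $\sigma:S\to k(C)$ and a real $\lambda>0$ such that
\[ |\lambda\,h_C(\sigma V_i)-h(V_i)|<2\e\qquad(0\leq i\leq s). \]
\end{thm}

\begin{proof}
{\em The extremal problem.} Let $U_0\subset S$ be a space containing generators of $S$ and the space $Z$ of Lemma~\ref{cube}. Put $U=U_0V_0\cdots V_s$. Then $U$ is birational and contains $U_0$ and each $V_i$, and $S$ is the increasing union of the $U^j$. For a space $W\subset S$ define
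\[ |W|=\min\{j\geq0: W\subseteq U^j\},\qquad c(W)=h(W)+\e|W|. \]
Thus $c(W)\geq\e|W|\geq0$ and $c(WW')\leq c(W)+c(W')$.

Call $A$ {\em admissible} if $A=UW$ for some space $W\subset S$. Such an $A$ is birational, has $|A|\geq1$, and has each $V_i$ as a factor. Let
\[ M=\sup\Bigl\{\frac{\deg X_A}{c(A)^n}: A\text{ admissible}\Bigr\}. \]
From $A^m\subseteq U^{m|A|}$ and \eqref{degree} we get $\deg X_A\leq|A|^n\deg X_U$. So $0<M\leq\e^{-n}\deg X_U<\infty$. By Lemma~\ref{cube}, every space $W\subset S$ satisfies
\begin{equation}\label{bound}
n!\,\dim W\leq\deg X_{UW}\leq M\bigl(c(W)+c(U)\bigr)^n.
\end{equation}

{\em Varying a near maximum.} Let $0<\tau<1$ be such that $\tau h(V_i)<1$ for all $i$. Choose an admissible $A$ such that, with $\gamma=c(A)$,
\[ \deg X_A\geq(1-\tau^2)M\gamma^n. \]
Put $\lambda=1/(M\gamma^{n-1})$, and let $B_i$ be the divisor of $V_i$ on $X_A$. Fix $i$, and write $V=V_i$, $B=B_i$.

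Let $m$ be large and $j=\lfloor\tau\gamma m\rfloor$. Since $|V|\leq1$,
\[ c(A^mV^j)\leq m\gamma+j(h(V)+\e). \]
Next let $W=(A^m:V^j)$. Then $W\subseteq WV^j\subseteq A^m\subset S$. So if $W\neq0$, we have $|W|\leq m|A|$ and $h(W)+jh(V)\leq mh(A)$, whence
\[ c(W)\leq m\gamma-jh(V). \]
Apply Lemma~\ref{convex} and \eqref{bound} to these two spaces:
\begin{align*}
n!\bigl(\dim A^m+jP_B(m)\bigr)&\leq M\bigl(m\gamma+j(h(V)+\e)+c(U)\bigr)^n,\\
n!\bigl(\dim A^m-jP_B(m)\bigr)&\leq M\bigl(m\gamma-jh(V)+c(U)\bigr)^n.
\end{align*}
The second line also holds if $W=0$: its left side is then $\leq0$ by Lemma~\ref{convex}, and its right side is $\geq0$ since $\tau h(V)<1$.

Divide by $M\gamma^nm^n$ and let $m\to\infty$. By \eqref{degree} and \ref{facts}(a),
\[ \frac{n!\,\dim A^m}{M\gamma^nm^n}\to\frac{\deg X_A}{M\gamma^n}\geq1-\tau^2,
\qquad
\frac{n!\,jP_B(m)}{M\gamma^nm^n}\to n\tau\lambda\deg B. \]
We obtain
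\begin{align*}
1-\tau^2+n\tau\lambda\deg B&\leq\bigl(1+\tau(h(V)+\e)\bigr)^n,\\
1-\tau^2-n\tau\lambda\deg B&\leq\bigl(1-\tau h(V)\bigr)^n.
\end{align*}
Expanding the right sides and dividing by $n\tau$ gives
\[ h(V)-O(\tau)\leq\lambda\deg B\leq h(V)+\e+O(\tau). \]
The implied constants depend only on $n$, $\e$ and $h(V)$, and not on $A$. So if $\tau$ was chosen small enough,
\begin{equation}\label{close}
|\lambda\deg B_i-h(V_i)|<2\e\qquad(0\leq i\leq s).
\end{equation}

{\em The curve.} As $S$ is finitely generated, all its elements are regular on some nonempty open $X^o\subseteq X_A$. There $V_i\Oo_{X_A}=\Oo_{X_A}$, so $X^o$ is disjoint from the $B_i$. Take $C_0$ as in \ref{facts}(c), let $C$ be its normalization, and let $\sigma:S\to k(C)$ be restriction of functions.

Let $P\in C(k)$. By \ref{factor}, near the image of $P$ the divisor $B_i$ has an equation $1/f$, where $f\in V_i$ and all elements of $V_i/f$ are regular. So the pullback of $B_i$ to $C$ has multiplicity
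\[ -\ord_P\sigma f=-\min_{g\in V_i}\ord_P\sigma g \]
at $P$. Summing over $P$ gives $\deg B_i=h_C(\sigma V_i)$, and \eqref{close} is the required estimate.
\end{proof}

\begin{rem}
The strong form of \cite{bdpp} used in \cite{bh} comes out as a by-product. Let $Y$ be a smooth projective variety, and let $\alpha\in N_1(Y)$ be non-negative on effective divisors. For a space $W\subset k(Y)$, let $D_W$ be the least divisor with $W\subseteq H^0(Y,\Oo(D_W))$. Then $h(W)=\alpha\cdot D_W$ is a height. Take effective very ample divisors $D_i$ spanning $N^1(Y)$, let $V_i=H^0(Y,\Oo(D_i))$, and let $S$ be the coordinate ring of $Y\smallsetminus\bigcup D_i$. In the proof above, the factor $V_0$ defines a birational morphism $\pi:X_A\to Y$, and $B_i=\pi^*D_i$. So \eqref{close} exhibits $\alpha$ as a limit of classes $\lambda\pi_*(H^{n-1})$ with $H$ very ample.
\end{rem}

\section{Existential closedness}\label{xc-s}

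\begin{proof}[Proof of Theorem~\ref{ec}]
Let $S_0\subset K$ be the $k$-algebra generated by $x$ and the coefficients of the $f_i$ and $g_i$. Put $b=f(a)$ and
\[ S=S_0[a,b_1^{-1},\ldots,b_l^{-1}]\subset L. \]
This is a finitely generated domain over $k$, of dimension at least $1$. Let $V_0=k+kx$, so that $h_L(V_0)=r$. Let $V_1,\ldots,V_s\subset S$ be the spans of Laurent monomials in $b$ that Lemma~\ref{heights}(2) attaches to the $t\in T$. All these spaces contain $1$. Apply Theorem~\ref{curves} to the restriction of $h_L$, with $0<\e<r/2$, to obtain $C$, $\sigma$ and $\lambda$.

Since $\lambda h_C(\sigma V_0)>r-2\e>0$, we have $\sigma x\notin k$. So $\sigma$ is injective on $k[x]$. Every nonzero element of $S_0$ is algebraic over $k(x)$, and therefore divides, in $S_0$, a nonzero element of $k[x]$. Hence $\sigma$ is injective on $S_0$. Now $k(C)$ is algebraic over the fraction field of $\sigma S_0$, and $K$ is algebraically closed. So the inverse of $\sigma|S_0$ extends to an embedding $k(C)\to K$. Using it, we view $k(C)$ as a finite extension of $k(x)$ inside $K$, and $\sigma$ as a homomorphism $S\to K$ fixing $S_0$.

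Let $a'=\sigma(a)$. Then $g_i(a')=\sigma(g_i(a))=0$, and $f_i(a')=\sigma(b_i)\neq0$ because $b_i$ is a unit of $S$. By \eqref{hK},
\[ h_K(\sigma V_i)=r\,\frac{\lambda h_C(\sigma V_i)}{\lambda h_C(\sigma V_0)}. \]
The numerator is within $2\e$ of $h_L(V_i)$, and the denominator is within $2\e$ of $r$. So $h_K(\sigma V_i)\to h_L(V_i)$ as $\e\to0$. For $i\geq1$, the monomials that span $V_i$ when evaluated at $f(a)$ span $\sigma V_i$ when evaluated at $f(a')$. Lemma~\ref{heights}(2), applied in $L$ and in $K$, now shows that $|R_t(f(a'))-R_t(f(a))|<\eta$ for all $t\in T$, once $\e$ is small enough.
\end{proof}

\begin{rem}
We used only that $L$ is a GVF containing the field $K$, with $k$ constant and $\hgt(x)=r$. Taking the $f_i$ to be constant polynomials, we see that any such $L$ induces on $K$ the structure of \S\ref{classical-s}. Thus the uniqueness of $k(x)^{alg}[r]$, an ingredient of the proof in \cite[\S 12]{bh}, is also a consequence of the argument.
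\end{rem}

\end{document}
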